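\documentclass[11pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title{Stability of Isoperimetric and Log-Sobolev Inequalities Via Partial Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of E.~Milman's theorems on the stability of isoperimetric and log-Sobolev inequalities under a one-sided $L^\infty$ perturbation of the measure, when the Bakry--\'Emery curvature is bounded from below. Their difficulty lies in the equivalence between concentration and isoperimetry, and this is proved as well, for arbitrary concentration profiles and with the optimal threshold. The argument is to transport a part of a set into its complement as cheaply as possible. Concentration bounds the distance travelled, the curvature bound makes the moving mass expand, and minimality keeps it away from the mass left behind. No isoperimetric minimizers, heat semigroup or needle decomposition are used.
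\end{abstract}

\section{Introduction}

Let $\mu$ be a Borel probability measure on a metric space $(\Omega,d)$, and write $A_r := \set{x \; ; \; d(x,A) < r}$ for $A \subset \Omega$ and $r>0$. The growth of $\mu(A_r)$ may be examined at two scales. At the infinitesimal one, it is described by the boundary measure and the isoperimetric profile:
\[
\mu^+(A) := \liminf_{\eps \to 0+} \frac{\mu(A_\eps) - \mu(A)}{\eps} ~, \qquad \I(v) := \inf \set{\mu^+(A) \; ; \; \mu(A) = v} ~.
\]
Here and below, sets whose measure is taken are Borel. An \emph{isoperimetric inequality} is a lower bound on $\tilde{\I}(v) := \min(\I(v),\I(1-v))$ for $v \in (0,1/2]$. At the macroscopic scale, a \emph{concentration inequality} is a lower bound on:
\[
\K(r) := - \log \sup \set{1 - \mu(A_r) \; ; \; \mu(A) \geq 1/2} ~.
\]

Isoperimetry always yields concentration. E.~Milman \cite{Mil10} proved that a lower curvature bound gives the converse, with constants independent of the dimension. Since concentration is easily seen to survive a perturbation of the measure, he deduced in \cite{Mil12} that isoperimetric and log-Sobolev inequalities survive it too. The aim of this note is to give a simple proof of this entire chain, including the result imported from \cite{Mil10}.

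\subsection{Setup}

From now on $\Omega$ is a complete connected smooth Riemannian manifold $(M,g)$ with its geodesic distance $d$, and $\mu,\mu_1,\mu_2$ are absolutely continuous probability measures on $M$. The curvature hypothesis is that of \cite{Mil12}.

\begin{dfn*}
Let $\kappa \geq 0$. The measure $\mu$ satisfies the \emph{smooth $\kappa$-semi-convexity assumptions} if $d\mu = e^{-\psi} \, dvol_M|_S$, where $S \subset M$ is geodesically convex, $\psi \in C^2(S)$, and:
\[
Ric_g + Hess_g \psi \geq -\kappa g \quad \text{on } S ~.
\]
It satisfies the \emph{$\kappa$-semi-convexity assumptions} if it is a total-variation limit of such measures.
\end{dfn*}

Convexity is only needed in its weak form: any two points of $S$ are joined by some minimizing geodesic of $M$ which lies in $S$.

\subsection{Stability of isoperimetric and log-Sobolev inequalities}

Suppose that $\mu_2 \leq e^D \mu_1$, and that $\mu_2$ satisfies the $\kappa$-semi-convexity assumptions. The two central stability results of \cite{Mil12} are the following.
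\begin{enumerate}
\item An isoperimetric inequality for $\mu_1$ passes to $\mu_2$, provided it is strong enough to offset the curvature $-\kappa$ (\cite[Theorem 3.2]{Mil12}; Theorem \ref{thm:iso} below).
\item A log-Sobolev inequality for $\mu_1$ with constant $\rho > \kappa/2$ passes to $\mu_2$. When $\kappa = 0$, the new constant is at least $c \rho / (1+D)$ (\cite[Theorem 3.8]{Mil12}; Theorem \ref{thm:LS} below).
\end{enumerate}
For comparison, the lemma of Holley and Stroock \cite{HS} needs no curvature bound, but asks for a two-sided bound on $d\mu_2/d\mu_1$ and loses an exponential factor. Both results rest on:
\begin{enumerate}
\setcounter{enumi}{2}
\item Under the $\kappa$-semi-convexity assumptions, concentration implies isoperimetry, provided $\K(r) \geq \delta_0 \kappa r^2$ for large $r$, with $\delta_0 > 1/2$ (\cite{Mil10}, quoted as \cite[Theorem 2.4]{Mil12}; Theorem \ref{thm:equiv} below).
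\end{enumerate}
We prove all three in their original generality. The other applications given in \cite{Mil12} are not revisited.

\subsection{Isoperimetry via partial transport}

Everything follows from a single inequality and its version for finite enlargements. Let $0 < a < \mu(A)$ and $0 < b < 1-\mu(A)$, and suppose that any two sets of measures at least $\mu(A) - a$ and $1-\mu(A)-b$ are at distance less than $r$. Then:
\begin{equation} \label{eq:intro}
\mu^+(A) \geq \frac{a}{r} \brac{\log \frac{b}{a} - \frac{\kappa r^2}{2}} ~.
\end{equation}
To see why, take mass $a$ from $A$ and spread it over a volume $b$ outside $A$, choosing both its origin and its destination so as to minimize the quadratic cost. No particle travels as far as $r$, since a cheaper unused origin and destination would then be available. No particle passes through the unused part of $A$, since it would have been cheaper to start from there. So the volume gained by the moving mass up to time $t$ is also gained by $A_{tr}$, and the curvature bound tells us what this gain is.

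If $\K \geq \alpha$ and $\mu(A) = v$ is small, we may take $a = v/2$, $b=1/4$ and any $r > \alpha^{-1}(\log 2/v)$. This already displays both the isoperimetric bound and the threshold $\delta_0 > 1/2$.

\subsection{Organization}

Section \ref{sec:pre} fixes notation, states the classical facts we use, and discusses earlier proofs. Inequality (\ref{eq:intro}) is proved in Section \ref{sec:partial}. Section \ref{sec:equiv} derives isoperimetry from concentration, and Section \ref{sec:stab} contains the stability theorems.

\section{Preliminaries} \label{sec:pre}

The letter $c$ stands for a positive universal constant, and $1/0 := +\infty$. For non-decreasing $\alpha$ we set $\alpha^{-1}(x) := \sup \set{r \geq 0 \; ; \; \alpha(r) \leq x}$, with $\sup \emptyset := 0$.

\subsection{Definitions and Notation}

We express concentration through Gromov's separation distance \cite{Gro}. For $p,q,u \in (0,1]$, put:
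\[
\Sep(p,q) := \sup \set{ d(E,F) \; ; \; \mu(E) \geq p ~,~ \mu(F) \geq q } ~, \qquad s(u) := \Sep(u,1/2) ~,
\]
where $d(E,F) := \inf_{x \in E, y \in F} d(x,y)$. These functions are non-increasing. They are finite, since a ball of measure greater than $1 - \min(p,q)$ meets both $E$ and $F$. Moreover:
\begin{equation} \label{eq:triangle}
\Sep(p,q) \leq s(p) + s(q) ~.
\end{equation}
Indeed, if $r > s(p)$ then $M \setminus E_r$ is too far from $E$ to have measure $1/2$ or more. Hence $\mu(E_r) > 1/2$, and $d(E,F) \leq r + d(E_r,F) \leq r + s(q)$.

We say that $\mu$ satisfies a \emph{log-Sobolev inequality with constant $\rho>0$} if:
\[
\rho \int f^2 \log \frac{f^2}{\int f^2 d\mu} \, d\mu \leq \int |\nabla f|^2 d\mu
\]
for all $f \in L^2(\mu)$ which are Lipschitz on balls. A subscript $i$ on $\Sep$, $s$ or $\tilde{\I}$ refers to the measure $\mu_i$.

\subsection{The Classical Implications}

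Nothing in this subsection involves curvature. We quote two standard facts, which are needed only for Theorem \ref{thm:LS}.
\begin{itemize}
\item (Herbst; see \cite[Chapter 5]{LedBook}.) A log-Sobolev inequality with constant $\rho$ gives $\mu\set{f \geq \int f d\mu + r} \leq e^{-\rho r^2}$ for all $r \geq 0$ and all bounded $1$-Lipschitz $f$.
\item (Ledoux \cite{Led94}; see also \cite{BZ}.) If $\tilde{\I}(v) \geq \lambda v \sqrt{\log 1/v}$ on $(0,1/2]$, then $\mu$ satisfies a log-Sobolev inequality with constant $c \lambda^2$.
\end{itemize}
The next lemma is also well known.

\begin{lem} \label{lem:sep}
Let $u \in (0,1/2]$.
\begin{enumerate}
\item If $\K \geq \alpha$ with $\alpha$ non-decreasing, then $s(u) \leq \alpha^{-1}(\log 1/u)$.
\item If $\tilde{\I}(v) \geq v \gamma(\log 1/v)$ on $(0,1/2]$ with $\gamma$ positive and continuous, then $s(u) \leq G(\log 1/u)$, where $G(x) := \int_{\log 2}^x dy / \gamma(y)$.
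\item A log-Sobolev inequality with constant $\rho$ implies:
\[
\Sep(p,q) \leq \brac{\sqrt{\log 1/p} + \sqrt{\log 1/q}} / \sqrt{\rho} ~.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mu(E) \geq u$, $\mu(F) \geq 1/2$ and $\ell := d(E,F) > 0$. On $(0,\ell]$, the function $m(r) := 1 - \mu(F_r)$ is non-increasing with values in $[u,1/2]$. Claim (1) follows from $u \leq m(\ell) \leq e^{-\alpha(\ell)}$. In (2), we have $-m'(r) \geq \mu^+(F_r) \geq m(r) \gamma(\log 1/m(r))$ wherever $m$ is differentiable. So the non-negative non-decreasing function $G(\log 1/m(r))$ has derivative at least $1$ almost everywhere, and $\ell \leq G(\log 1/m(\ell)) \leq G(\log 1/u)$.

For (3), let $\mu(E) \geq p$, $\mu(F) \geq q$, $\ell := d(E,F)$, and let $\bar{f} \in [0,\ell]$ be the mean of $f := \min(d(\cdot,E),\ell)$. Herbst's bound for $-f$ and $f$ gives $p \leq e^{-\rho \bar{f}^2}$ and $q \leq e^{-\rho (\ell - \bar{f})^2}$, and the claim follows.
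\end{proof}

\subsection{The Converse Implication}

Here is the statement which carries the difficulty in \cite{Mil12}, with the constants that our proof provides.

\begin{thm}[Milman \cite{Mil10}] \label{thm:equiv}
Let $\mu$ satisfy the $\kappa$-semi-convexity assumptions, and suppose that $\K \geq \alpha$, where $\alpha : \Real_+ \to \Real \cup \set{+\infty}$ is non-decreasing, tends to infinity, and:
\begin{equation} \label{eq:alpha}
\exists \delta_0 > 1/2 \;\;\; \exists r_0 \geq 0 \;\;\; \forall r \geq r_0 \;\;\; \alpha(r) \geq \delta_0 \kappa r^2 ~.
\end{equation}
Then, with $\gamma(x) := x / \alpha^{-1}(x)$ and $c_{\delta_0} := \frac{1}{48} (1 - \frac{1}{2\delta_0})$:
\[
\tilde{\I}(v) \geq \min\brac{c_{\delta_0} \, v \gamma(\log 1/v) , c_{\kappa,\alpha}} \;\;\; \forall v \in (0,1/2] ~.
\]
When $\kappa = 0$, the two constants may be taken to be $\frac{1}{24}$ and $\frac{1}{96} \gamma(\log 4)$. When $\kappa > 0$, the constant $c_{\kappa,\alpha} > 0$ is determined by $\kappa$, $\delta_0$ and any finite upper bound on $r_0$, for instance $\sqrt{\alpha(r_0)/(\delta_0 \kappa)}$.
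\end{thm}

The proof in \cite{Mil10} uses the existence and regularity of isoperimetric minimizers from Geometric Measure Theory, the first variation of area, and Morgan's weighted Heintze--Karcher theorem \cite{Mor}. A further approximation argument removes the smoothness assumptions. Ledoux \cite{Led11} then found a way from concentration to isoperimetry through gradient estimates for the heat semigroup. To use a semigroup on an arbitrary convex $S$, or after a total-variation limit, one must first construct it and justify those estimates, or else approximate. Gozlan, Roberto and Samson \cite{GRS} used transport inequalities to pass from Gaussian and exponential concentration to log-Sobolev and Poincar\'e inequalities. Klartag's needle decomposition \cite{Kla} offers another substitute for the regularity theory, at the price of a disintegration of the measure along transport rays. The argument below works directly with the measures of sets at a fixed distance scale, so that neither the boundary of $A$, nor that of $S$, nor the passage to the limit causes any difficulty.

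It combines two known ideas. The first is to differentiate a Brunn--Minkowski or transport inequality between a set and a large ball; see Bobkov \cite{Bob} and Barthe--Kolesnikov \cite{BaKo} for isoperimetric bounds of this kind, and Balogh--Krist\'aly \cite{BaKr} and Han \cite{Han} for spaces of infinite measure. For a probability measure the radius of the ball enters the estimate, and it typically grows with the dimension. The second is optimal partial transport, developed by Caffarelli--McCann \cite{CM} and Figalli \cite{Fig}. The case $y' = y$ of (\ref{eq:exchange}) below is their interior ball property, which we prove directly. Transport from part of a set to a larger part of its complement also appears in the work of Fernandez \cite{Fer} on $\ell_0$-isoperimetry of convex bodies. What is new here, as far as we know, is the use of partial transport to replace the radius by the separation distance.

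\subsection{Displacement Interpolation}

Our one geometric input is the change-of-variables formula behind the Riemannian Brunn--Minkowski inequality. In $\Real^n$ it amounts to Brenier's map, its Jacobian equation, and the concavity of $\log \det$.

\begin{thm*}[McCann \cite{McC}, Cordero-Erausquin--McCann--Schmuckenschl\"ager \cite{CMS1,CMS2}]
Let $\pi_0,\pi_1$ be compactly supported, absolutely continuous probability measures on $M$. Exactly one coupling $\pi$ of $\pi_0$ and $\pi_1$ minimizes $\int d^2 \, d\pi$, and it is induced by a map $T$. For $\pi_0$-almost every $x$, there is a unique minimizing geodesic $[0,1] \ni t \mapsto T_t(x)$ from $x$ to $T(x)$, and a smooth function $J_x > 0$ on $[0,1]$ (the Jacobian) satisfying:
\[
(\log J_x)''(t) \leq - Ric_g(\partial_t T_t(x) , \partial_t T_t(x)) ~.
\]
For each $t \in [0,1]$, the image $\pi_t$ of $\pi_0$ under $T_t$ has a density $h_t$ with respect to $vol_M$, and $h_0(x) = h_t(T_t(x)) J_x(t)$ for $\pi_0$-almost every $x$.
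\end{thm*}

We use it only through the following standard consequence. Denote by $Z_t(\pi)$ the compact set of all $z \in M$ such that $d(x,z) = t d(x,y)$ and $d(z,y) = (1-t) d(x,y)$ for some $(x,y) \in \supp \pi$.

\begin{lem} \label{lem:interp}
Let $\mu$ satisfy the smooth $\kappa$-semi-convexity assumptions, and let $\pi$ be as above, with $\pi_0,\pi_1$ supported in $S$. If $a \pi_0 \leq \mu$ and $b \pi_1 \leq \mu$ for some $a,b>0$, and $d \leq r$ on $\supp \pi$, then:
\[
\mu(Z_t(\pi)) \geq a^{1-t} \brac{b e^{-\kappa r^2/2}}^t \;\;\; \forall t \in (0,1) ~.
\]
\end{lem}
\begin{proof}
The geodesics $T_t(x)$ are unique, so they lie in $S$, and $\pi_t$ has density $f_t = h_t e^{\psi}$ with respect to $\mu$. The function $L(t) := \log h_0(x) + \psi(T_t(x)) - \log J_x(t)$ satisfies $L'' \geq -\kappa r^2$. For each $t$ it equals $\log f_t(T_t(x))$ for $\pi_0$-almost every $x$, and in particular $L(0) \leq \log 1/a$ and $L(1) \leq \log 1/b$. Hence, $\pi_t$-almost everywhere:
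\[
\log f_t \leq (1-t) \log 1/a + t \log 1/b + t(1-t) \kappa r^2/2 ~.
\]
It remains to note that $\int_{Z_t(\pi)} f_t \, d\mu = 1$.
\end{proof}

\section{Expansion via Partial Transport} \label{sec:partial}

In this section and the next, $\mu$ satisfies the $\kappa$-semi-convexity assumptions.

\begin{thm} \label{thm:expand}
Let $p,q,a,b > 0$ and $r > \Sep(p,q)$. If $\mu(A) \geq p + a$ and $\mu(M \setminus A) \geq q + b$, then:
\begin{equation} \label{eq:expand}
\mu(A_{tr}) \geq \mu(A) - a + a^{1-t} \brac{b e^{-\kappa r^2/2}}^t \;\;\; \forall t \in (0,1) ~.
\end{equation}
\end{thm}
\begin{proof}
By continuity in $a$ and $b$, we may assume that both hypotheses on $A$ are strict. We may also assume that $\mu$ satisfies the smooth assumptions. Indeed, if $\mu_m \to \mu$ in total variation and $\eps>0$ is small, then for large $m$ all the hypotheses hold for $\mu_m$ with $p+\eps,q+\eps$ in place of $p,q$, and (\ref{eq:expand}) passes to the limit.

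Fix compact sets $X \subset S \cap A$ and $Y \subset S \setminus A$ with $\mu(X) \geq p+a$ and $\mu(Y) \geq q+b$. Call a probability measure $\pi$ on $X \times Y$ \emph{admissible} if its marginals satisfy:
\[
a \pi_0 \leq \mu ~, \qquad b \pi_1 \leq \mu ~.
\]
The admissible measures form a weakly compact set, which contains the normalization of $\mu|_X \otimes \mu|_Y$. Let $\pi$ minimize $\int d^2 \, d\pi$ over this set. In particular, $\pi$ is the optimal coupling of its own marginals. Consider the unused mass and its supports:
\[
\sigma := \mu|_X - a \pi_0 ~, \quad \tau := \mu|_Y - b \pi_1 ~, \quad X' := \supp \sigma ~, \quad Y' := \supp \tau ~.
\]
Since $0 \leq \sigma,\tau \leq \mu$, we have $\mu(X') \geq \mu(X) - a \geq p$ and $\mu(Y') \geq q$. Therefore $d(X',Y') < r$. We claim that:
\begin{equation} \label{eq:exchange}
d(x,y) \leq d(x',y') \;\;\; \forall (x,y) \in \supp \pi \;\;\; \forall x' \in X' \;\;\; \forall y' \in Y' \cup \set{y} ~.
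\end{equation}

If not, choose open neighborhoods $U,V,U',V'$ of $x,y,x',y'$ so that $\sup_{U' \times V'} d < \inf_{U \times V} d$, taking $V' = V$ when $y' = y$. Let $\eta$ be the normalized restriction of $\pi$ to $U \times V$, and $\xi$ that of $\sigma$ to $U'$. Let $\zeta$ be the second marginal of $\eta$ when $y' = y$, and the normalized restriction of $\tau$ to $V'$ otherwise. For small $\eps>0$, the measure
\[
\pi - \eps \eta + \eps \, \xi \otimes \zeta
\]
is admissible, since each marginal either is unchanged or gains at most a small multiple of the unused mass. Its cost is smaller than that of $\pi$, and this contradiction proves (\ref{eq:exchange}).

Taking $y' \in Y'$ in (\ref{eq:exchange}) shows that $d < r$ on $\supp \pi$, and so $Z_t(\pi) \subset A_{tr}$. Taking $y' = y$ shows that $Z_t(\pi)$ is disjoint from $X'$: if $z \in Z_t(\pi)$ comes from the pair $(x,y)$, then $x \neq y$, and so $d(z,y) < d(x,y) \leq d(X',y)$. As $X' \subset A$, Lemma \ref{lem:interp} gives:
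\[
\mu(A_{tr}) \geq \mu(X') + \mu(Z_t(\pi)) \geq \mu(X) - a + a^{1-t} \brac{b e^{-\kappa r^2/2}}^t ~.
\]
Letting $\mu(X)$ increase to $\mu(A)$ concludes the proof.
\end{proof}

\begin{cor} \label{cor:boundary}
Let $p,q,a,b>0$ and $r > \Sep(p,q)$. If $p + a \leq v \leq \min(1/2, 1-q-b)$, then:
\[
\tilde{\I}(v) \geq \frac{a}{r} \brac{\log \frac{b}{a} - \frac{\kappa r^2}{2}} ~.
\]
\end{cor}
\begin{proof}
When $\mu(A) = v$, subtract $\mu(A)$ in (\ref{eq:expand}), divide by $tr$ and let $t \to 0$. When $\mu(A) = 1-v$ and $\mu^+(A) < \infty$, the measure of $B := M \setminus A_{tr}$ increases to $v$ as $t \to 0$. So for any $a' \in (0,a)$ and all small $t$, (\ref{eq:expand}) applies to $B$ with $a'$ in place of $a$. Since $B_{tr}$ misses $A$, we have $\mu(A_{tr}) - \mu(A) \geq \mu(B_{tr}) - \mu(B)$. Divide by $tr$, let $t \to 0$, and then let $a' \to a$.
\end{proof}

\section{From Concentration to Isoperimetry} \label{sec:equiv}

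Corollary \ref{cor:boundary} bounds $\tilde{\I}(v)$ in terms of $s$ at a level slightly below $v$. This makes no difference for regular profiles such as the Gaussian one. Since Theorem \ref{thm:equiv} allows an arbitrary $\alpha$, we first use (\ref{eq:expand}) to compare nearby levels.

\begin{lem} \label{lem:small}
Let $v \in (0,1/4]$ and $R > s(3v/4)$, and assume that $4v \leq e^{-\kappa R^2/2}$. Then:
\[
s(7v/8) \leq 3 s(v) \qquad \text{and} \qquad \tilde{\I}(v) \geq \frac{v}{24 \, s(v)} \brac{\log \frac{2}{v} - \frac{\kappa R^2}{2}} ~.
\]
\end{lem}
\begin{proof}
For $k \geq 1$, put $w_k := (3 + 2^{-k}) v/4$ and $t_k := \frac{k+1}{k+3}$. Let $\mu(E) \geq w_k$ and $s(w_{k+1}) < r \leq R$. We claim that $\mu(E_{t_k r}) \geq v$. This is clear if $\mu(E) \geq v$. Otherwise, Theorem \ref{thm:expand} with $p = w_{k+1}$, $a = 2^{-k-3} v$, $q = 1/2$ and $b = 1/4$ gives:
\[
\mu(E_{t_k r}) \geq w_{k+1} + (2^{-k-3} v)^{1-t_k} \, v^{t_k} = w_{k+1} + v/4 \geq v ~.
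\]
Thus $d(E,F) \leq t_k r + s(v)$ whenever $\mu(F) \geq 1/2$, and therefore:
\[
s(w_k) \leq s(v) + \frac{k+1}{k+3} \, s(w_{k+1}) ~.
\]
If $s(w_1) > 3 \lambda$ for some $\lambda > s(v)$, induction gives $s(w_k) > (k+2) \lambda$ for all $k$, whereas $s(w_k) < R$. Since $w_1 = 7v/8$, the first assertion follows. For the second, use Corollary \ref{cor:boundary} with $p = 7v/8$, $a = v/8$, $q = 1/2$, $b = 1/4$, and let $r \leq R$ decrease to $s(7v/8)$.
\end{proof}

\begin{prop} \label{prop:profile}
\hfill
\begin{enumerate}
\item If $\kappa = 0$, then:
\[
\tilde{\I}(v) \geq \frac{1}{24} \min\brac{\frac{v \log 1/v}{s(v)} , \frac{\log 4}{4 \, s(1/4)}} \;\;\; \forall v \in (0,1/2] ~.
\]
\item Let $\kappa > 0$, and assume that for some $\delta_0 > 1/2$ and $r_0 \geq 0$:
\begin{equation} \label{eq:growth}
s(u) \leq r_0 + \sqrt{\frac{\log 1/u}{\delta_0 \kappa}} \;\;\; \forall u \in (0,1/2] ~.
\end{equation}
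Then, with $c_{\delta_0}$ as in Theorem \ref{thm:equiv} and some $c_{\kappa,\delta_0,r_0} > 0$ determined by its indices:
\[
\tilde{\I}(v) \geq \min\brac{c_{\delta_0} \frac{v \log 1/v}{s(v)} , c_{\kappa,\delta_0,r_0}} \;\;\; \forall v \in (0,1/2] ~.
\]
\end{enumerate}
\end{prop}
\begin{proof}
(1) Lemma \ref{lem:small} covers all $v \leq 1/4$. With (\ref{eq:triangle}), it also gives $\Sep(7/32,1/4) \leq 4 s(1/4)$. So for $v \in [1/4,1/2]$, Corollary \ref{cor:boundary} with $p = 7/32$, $a = 1/32$ and $q=b=1/4$ yields:
\[
\tilde{\I}(v) \geq \frac{\log 8}{128 \, s(1/4)} \geq \frac{\log 4}{96 \, s(1/4)} ~.
\]

(2) Put $\theta := \frac{1}{2\delta_0} < 1$ and $R_v := r_0 + \sqrt{\log(2/v) / (\delta_0 \kappa)}$, so that $R_v > s(3v/4)$. The ratio of $\kappa R_v^2/2$ to $\log 2/v$ tends to $\theta$ as $v \to 0$. Hence there is $v_0 = v_0(\kappa,\delta_0,r_0) \in (0,1/4]$ with:
\[
\frac{\kappa R_v^2}{2} \leq \frac{1+\theta}{2} \log \frac{2}{v} \leq \log \frac{1}{4v} \;\;\; \forall v \in (0,v_0] ~.
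\]
For these $v$, Lemma \ref{lem:small} gives the first term of the minimum. For $v \in [v_0,1/2]$, use Corollary \ref{cor:boundary} with $p = 3v_0/4$, $q=b=1/4$, $r = 2R_{v_0}$ and $a = \frac{v_0}{4} e^{-\kappa r^2/2}$, noting that $r > \Sep(p,q)$ by (\ref{eq:triangle}). It gives $\tilde{\I}(v) \geq \frac{a}{r} \log \frac{1}{v_0} =: c_{\kappa,\delta_0,r_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
By Lemma \ref{lem:sep}, $s(u) \leq \alpha^{-1}(\log 1/u)$. When $\kappa>0$, this and (\ref{eq:alpha}) give (\ref{eq:growth}), with the same $r_0$ or any larger one. Now apply Proposition \ref{prop:profile}.
\end{proof}

\begin{rem}
The number $1/2$ in (\ref{eq:alpha}) cannot be lowered, as observed in \cite{Mil10} on the basis of an example of Chen and Wang \cite{CW}.
\end{rem}

\section{Stability under One-Sided $L^\infty$ Perturbation} \label{sec:stab}

\subsection{Concentration Inequalities}

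From here on we follow the plan of \cite{Mil12}. Assume that:
\begin{equation} \label{eq:perturb}
\mu_2 \leq e^D \mu_1 \;\; \text{ and } \;\; \mu_2 \text{ satisfies the $\kappa$-semi-convexity assumptions} ~.
\end{equation}
The first condition says that $\Vert d\mu_2 / d\mu_1 \Vert_{L^\infty} \leq e^D$, or that $V_2 \geq V_1 - D$ almost everywhere if $d\mu_i = e^{-V_i} dvol_M$. It forces $D \geq 0$. A set of $\mu_2$-measure $u$ has $\mu_1$-measure at least $e^{-D} u$, so the counterpart of \cite[Lemma 3.1]{Mil12} is simply:
\begin{equation} \label{eq:sep-stab}
s_2(u) \leq \Sep_1(e^{-D} u , e^{-D}/2) ~.
\end{equation}

\subsection{Isoperimetric Inequalities}

\begin{thm}[Milman \cite{Mil12}] \label{thm:iso}
Assume (\ref{eq:perturb}). Suppose that $\tilde{\I}_1(v) \geq v \gamma_1(\log 1/v)$ on $(0,1/2]$, where $\gamma_1$ is positive and continuous on $[\log 2,\infty)$ and:
\begin{equation} \label{eq:gamma}
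\exists \delta_0 > 1/2 \;\;\; \exists x_0 \geq \log 2 \;\;\; \forall x \geq x_0 \;\;\; \gamma_1(x) \geq 2 \sqrt{\delta_0 \kappa x} ~.
\end{equation}
Then for all $v \in (0,1/2]$:
\[
\tilde{\I}_2(v) \geq \min\brac{\frac{c_{\delta_0}}{2} \, v \gamma_2(\log 1/v) , c_{\kappa,\gamma_1,D}} ~, \qquad \gamma_2(x) := \frac{x}{\int_{\log 2}^{x+D} \frac{dy}{\gamma_1(y)}} ~.
\]
Here $c_{\delta_0}$ is as in Theorem \ref{thm:equiv}, and $c_{\kappa,\gamma_1,D} > 0$ is determined by $\kappa$, $D$ and $\gamma_1$ (with its parameters $\delta_0,x_0$).
\end{thm}
\begin{proof}
Let $G(x) := \int_{\log 2}^x dy/\gamma_1(y)$. By (\ref{eq:sep-stab}), (\ref{eq:triangle}) and Lemma \ref{lem:sep}, for $u \in (0,1/2]$:
\[
s_2(u) \leq G(\log 1/u + D) + G(\log 2 + D) \leq 2 G(\log 1/u + D) ~.
\]
Thus $\log(1/u) / s_2(u) \geq \gamma_2(\log 1/u)/2$, and it remains to apply Proposition \ref{prop:profile} to $\mu_2$. When $\kappa>0$ we must check (\ref{eq:growth}). By (\ref{eq:gamma}), $G(x) \leq G(x_0) + \sqrt{x/(\delta_0 \kappa)}$, so the first bound on $s_2$ gives (\ref{eq:growth}) with $r_0 = G(x_0) + G(\log 2 + D) + \sqrt{D/(\delta_0 \kappa)}$.
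\end{proof}

\subsection{Log-Sobolev Inequalities}

\begin{thm}[Milman \cite{Mil12}] \label{thm:LS}
Assume (\ref{eq:perturb}), and let $\mu_1$ satisfy a log-Sobolev inequality with constant $\rho > \kappa/2$. Then $\mu_2$ satisfies one with a constant $C_{\rho,\kappa,D} > 0$ determined by $\rho$, $\kappa$ and $D$. For $\kappa = 0$ we may take:
\[
C_{\rho,0,D} = \frac{c \, \rho}{1+D} ~.
\]
\end{thm}
\begin{proof}
By (\ref{eq:sep-stab}) and Lemma \ref{lem:sep}, for $u \in (0,1/2]$:
\[
s_2(u) \leq \frac{\sqrt{\log 1/u + D} + \sqrt{\log 2 + D}}{\sqrt{\rho}} \leq 3 \sqrt{\frac{(1+D) \log 1/u}{\rho}} ~.
\]
When $\kappa > 0$, the first bound gives (\ref{eq:growth}) with $\delta_0 = \rho/\kappa > 1/2$ and $r_0 = 2 \sqrt{(1+D)/\rho}$. Inserting the second bound into Proposition \ref{prop:profile}, and using that $v \sqrt{\log 1/v} \leq 1$, we obtain:
\[
\tilde{\I}_2(v) \geq \lambda \, v \sqrt{\log 1/v} \;\;\; \forall v \in (0,1/2] ~,
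\]
where $\lambda = \lambda(\rho,\kappa,D) > 0$, and $\lambda = c \sqrt{\rho/(1+D)}$ when $\kappa=0$. By Ledoux's implication from Section \ref{sec:pre}, $\mu_2$ satisfies a log-Sobolev inequality with constant $c \lambda^2$.
\end{proof}

\end{document}
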